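\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{def1}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[A uniform and effective growth formula]{A uniform and effective growth formula for the Jacobians of abelian $p$-covers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
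In a $\Z_p^l$-cover of a finite graph, the $p$-adic valuation of the order of the Jacobian of the $m$-th layer is known to be a polynomial in $p^m$ and $m$ for large $m$. We prove that a single formula, depending only on the base graph and on $p$, gives this valuation for every finite abelian $p$-cover. We also find an explicit layer from which the polynomial formula holds. This bound is attained if $p>4^l$, and it is optimal up to an additive constant for every $p$. Both results extend to ramified covers. As an application, we show that the whole sequence of valuations is locally constant on a dense open set of $\Z_p^l$-covers.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, and let $h_m$ be the class number of the $m$-th layer of a $\Z_p^l$-extension of number fields. For $l=1$, Iwasawa \cite{Iw} showed that $v_p(h_m)=\mu p^m+\lambda m+\nu$ for large $m$. Greenberg asked whether, for any $l$, the numbers $v_p(h_m)$ are eventually given by a polynomial in $p^m$ and $m$ (see \cite[\S7]{CM}).

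For graphs the corresponding question has a positive answer. Let $X=X_0\leftarrow X_1\leftarrow\cdots$ be a tower of finite connected graphs in which $X_m/X$ has group $(\Z/p^m\Z)^l$. Let $J(X_m)$ be the Jacobian of $X_m$, whose order is the number of spanning trees. Then there is a polynomial $Q\in\Q[x,y]$, of total degree at most $l$ and of degree at most one in $y$, such that
\begin{equation}\label{eq:greenberg}
v_p(|J(X_m)|)=Q(p^m,m)
\end{equation}
for all sufficiently large $m$. The case $l=1$ is due to Valli\`eres, McGown--Valli\`eres and Gonet \cite{Val,MV,Go}. The general case was proved by Kleine and M\"uller \cite[Theorem~4.3]{KM} and by DuBose and Valli\`eres \cite[Theorem~A]{DV}. After work of Gambheera--Valli\`eres \cite{GV} and Kundu--M\"uller \cite{KuM}, Kataoka \cite[Theorem~1.1]{Ka} extended \eqref{eq:greenberg} to ramified covers.

For $l\ge2$ these results rest on a theorem of Monsky on power series \cite[Theorem~5.6]{Mo}. They treat one tower at a time, and they do not say where \eqref{eq:greenberg} starts to hold. For instance, the polynomials in \cite[\S7]{DV} are fitted to the first few layers, and are presented there only as candidates. In this article we remove both restrictions.

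Call a function on $\Z^N$ \emph{of Greenberg type} if it is a finite sum of terms
\[ n\longmapsto \mathbf 1_P(n)\,L(n)\,p^{L'(n)}, \]
where $P$ is a rational polyhedron, $L$ is affine with rational coefficients and $L'$ is linear with integer coefficients. Let $Z_c$ be the finite set of integral $1$-cycles of $X$ whose coefficients lie in $[-c,c]$. For simplicity we state our results here for unramified covers.

\begin{thm*}[Theorem~\ref{thm:uniform}]
Let $X$ be a finite connected graph. There is a function $\Phi$ of Greenberg type, depending only on $X$ and $p$, with the following property. If $Y/X$ is any connected cover given by a voltage assignment $\alpha$ in a finite abelian $p$-group $A$, then
\[ v_p(|J(Y)|)=\Phi\big((n_T)_{T\subseteq Z_{2p}}\big),\qquad n_T=v_p([A:\la\alpha(T)\ra]). \]
\end{thm*}

In a $\Z_p^l$-cover each $n_T$ is eventually affine in $m$, so this gives a new proof of \eqref{eq:greenberg}. It also gives a formula for the layers with group $\bigoplus_i\Z/p^{m_i}\Z$, where the $m_i$ vary independently (Corollary~\ref{cor:boxes}).

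Now fix a cover with group $\Gamma=\Z_p^l$, written additively. The determinant of its voltage Laplacian lies in the abstract group ring $\Z[\Gamma]$. Let $S\subseteq\Gamma$ consist of $0$ and the support of this determinant. Let $\delta\ge0$ be the least integer such that $p^\delta\Gamma$ lies in every open subgroup generated by elements of $S+S-S-S$.

\begin{thm*}[Theorem~\ref{thm:effective} and Example~\ref{ex:sharp}]
Formula \eqref{eq:greenberg} holds for every $m\ge\delta$. For all $l\ge1$, $p>4^l$ and $k\ge1$ there is a cover with $\delta=k$ for which it fails at $m=\delta-1$.
\end{thm*}

For $p<4^l$ we only prove that the bound is optimal up to the additive constant $l\log_p4$. If the voltages lie in $\Z^l$ and $P$ is the convex hull of $S$, then the theorem shows that \eqref{eq:greenberg} holds as soon as $p^{m+1}>2^l\,l!\vol(P)$. For all but finitely many $p$ there is then no exceptional layer at all (Corollary~\ref{cor:volume}).

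Kleine and M\"uller also studied how the two leading coefficients $m_0$ and $l_0$ of $Q$ vary with the cover. For $l\ge2$ they proved that $m_0$ is locally maximal, and that $l_0$ is locally bounded where $m_0$ does not drop \cite[Theorem~6.4]{KM}. Our formula controls all coefficients.

\begin{thm*}[Theorem~\ref{thm:variation}]
The space of $\Z_p^l$-covers of $X$ is a finite union of explicit strata, one of them open and dense, such that the whole sequence $(v_p(|J(X_m)|))_{m\ge0}$ is locally constant on each stratum. At every point of the space the pair $(m_0,l_0)$ is locally maximal for the lexicographic order.
\end{thm*}

The article is organised as follows. Section~\ref{sec:notation} fixes the notation and writes $v_p(|J(Y)|)$ as a sum over characters. In Section~\ref{sec:roots} we compute the valuation of a linear form in $p$-power roots of unity exactly. Sections~\ref{sec:uniform} and~\ref{sec:effective} sum these valuations in two ways, which gives the first two theorems. The third is proved in Section~\ref{sec:variation}. In Section~\ref{sec:series} we deduce a uniform version of Monsky's theorem for arbitrary power series. The examples in Section~\ref{sec:examples} show where the results cannot be improved.

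\section{Notation and definitions}\label{sec:notation}
\subsection{Characters}
Abelian groups are written additively, and $[g]$ is the element of the group ring attached to $g$. We write $\la T\ra$ for the $\Z_p$-span of $T$, and $\N=\{0,1,\dots\}$. The valuation $v_p$ on $\overline{\Q}_p$ satisfies $v_p(p)=1$. If $A$ is a finite abelian $p$-group or $A=\Gamma=\Z_p^l$, then $\widehat A$ is the group of characters $A\to\mu_{p^\infty}\subseteq\overline{\Q}_p^\times$ of finite order.

Fix an isomorphism $\varepsilon\colon\Q_p/\Z_p\to\mu_{p^\infty}$. If $\xi\in\mu_{p^\infty}$ has order $p^k$, we call $h(\xi)=k$ its \emph{height}. If $k\ge1$ and $\xi=\varepsilon(d/p^k)$, we call $d(\xi)=d\bmod p\in\F_p^\times$ its \emph{digit}. In this case $v_p(\xi-1)=1/\varphi(p^k)$, with Euler's function $\varphi$. We put $d(1)=0$. For $\chi\in\widehat A$ and $\sigma\in A$ let
\[ k_\sigma(\chi)=h(\chi(\sigma)),\qquad d_\sigma(\chi)=d(\chi(\sigma)). \]
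When a finite family of elements $\sigma$ is understood, $k(\chi)$ and $d(\chi)$ are the vectors with these entries. For a vector $k$ and a set $T$ of indices we put $k(T)=\sum_{\sigma\in T}k_\sigma$. The order of $\chi$ is denoted by $p^{h(\chi)}$.

\subsection{Graphs}
Let $X$ be a finite connected graph with vertex set $V$. Loops and multiple edges are allowed. A directed edge $e$ has an origin $o(e)$, a target $t(e)$ and an inverse $\bar e$. A \emph{voltage assignment} is a map $\alpha$ from the directed edges to $A$ with $\alpha(\bar e)=-\alpha(e)$. We extend it linearly to $1$-chains.

Suppose that $A$ is finite, and choose an \emph{inertia group} $I_v\subseteq A$ for each $v\in V$. The derived graph $Y$ has vertices $(v,g+I_v)$ and directed edges $(e,g)$, where $g\in A$. The edge $(e,g)$ runs from $(o(e),g+I_{o(e)})$ to $(t(e),g+\alpha(e)+I_{t(e)})$. All Galois covers with group $A$ in the sense of \cite{Ka} arise in this way. The cover is \emph{unramified} if all $I_v$ are trivial. A \emph{$\Z_p^l$-cover} is given by a voltage assignment in $\Gamma$ and closed subgroups $I_v\subseteq\Gamma$, and its layer $X_m$ is derived from their images in $\Gamma/p^m\Gamma$. \emph{All covers and all layers are assumed to be connected.}

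The \emph{voltage Laplacian} is the matrix $\Delta$ over $\Z[A]$ with entries
\[ \Delta_{vw}=\deg(v)\mathbf 1_{v=w}-\sum_{o(e)=v,\ t(e)=w}[\alpha(e)]. \]
For $W\subseteq V$ let $f_W$ be the principal minor of $\Delta$ indexed by $W$, with $f_\emptyset=1$. For $\chi\in\widehat A$ put $V_\chi=\{v:\chi(I_v)=1\}$ and
\[ F(\chi)=\begin{cases}v_p(\chi(f_{V_\chi}))&\text{if }\chi(f_{V_\chi})\ne0,\\0&\text{otherwise.}\end{cases} \]
For an unramified cover we always have $f_{V_\chi}=\det\Delta$. The next lemma is the usual product formula (see \cite[\S2]{DV} for the unramified case).

\begin{lemma}\label{lem:product}
Let $A$ be finite. Then $\chi(f_{V_\chi})=0$ if and only if $\chi=1$, and
\[ v_p(|J(Y)|)=v_p(|J(X)|)-v_p(|A|)+\sum_{v\in V}[A:I_v]\,v_p(|I_v|)+\sum_{\chi\in\widehat A}F(\chi). \]
\end{lemma}
\begin{proof}
The $\chi$-component of the space of functions on the vertices of $Y$ consists of the functions $(v,g+I_v)\mapsto\chi(g)x_v$ with $x_v=0$ for $v\notin V_\chi$. The Laplacian of $Y$ acts on it by the principal submatrix of $\operatorname{diag}(|I_v|)\chi(\Delta)$ indexed by $V_\chi$. Since $Y$ is connected, $0$ is a simple eigenvalue, and it belongs to $\chi=1$. This gives the first claim.

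By the matrix-tree theorem, the product of the non-zero eigenvalues is $|J(Y)|$ times the number $|A|\sum_v|I_v|^{-1}$ of vertices of $Y$. The trivial character contributes the sum of the principal minors of size $|V|-1$ of its matrix, which is $|J(X)|\prod_v|I_v|\cdot\sum_v|I_v|^{-1}$. Each $v$ lies in $V_\chi$ for exactly $[A:I_v]$ characters. Hence
\[ |A|\,|J(Y)|=|J(X)|\prod_v|I_v|^{[A:I_v]}\prod_{\chi\ne1}\chi(f_{V_\chi}).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:cycles}
We have $f_W=\sum_{z\in Z_1}a_{W,z}[\alpha(z)]$, with integers $a_{W,z}$ that do not depend on $A$ or $\alpha$.
\end{lemma}
\begin{proof}
Expand the determinant. Each term uses a set of directed edges such that every vertex has either one outgoing and one incoming edge, or none. The sum of these edges is a cycle. No directed edge is used twice, so this cycle lies in $Z_1$.
\end{proof}

\begin{def1}\label{def:delta}
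A \emph{support set} of a $\Z_p^l$-cover is a finite set $S\subseteq\Gamma$ which contains $0$, generators of each $I_v$, and the support of $f_{V_\chi}$ for each $\chi\in\widehat\Gamma$.

For a finite set $R$ generating $\Gamma$, let $\delta(R)\in\N$ be the least integer such that every open subgroup of the form $\la T\ra$, $T\subseteq R$, contains $p^{\delta(R)}\Gamma$.
\end{def1}

For example, $\alpha(Z_1)$ is a support set of an unramified cover.

\begin{lemma}\label{lem:delta}
\textup{(a)} Every support set generates $\Gamma$.

\textup{(b)} For every $T\subseteq R$, the torsion subgroup of $\Gamma/\la T\ra$ is killed by $p^{\delta(R)}$.
\end{lemma}
\begin{proof}
(a) If $\chi$ is trivial on $S$, then $V_\chi=V$, and $\chi$ takes the same value on $f_V$ as the trivial character, namely $0$. So $\chi=1$ by Lemma~\ref{lem:product}.

(b) Enlarge $T$ to $T'$ by adding elements of $R$ whose images form a basis of $(\Gamma/\la T\ra)\otimes\Q_p$. Then $\la T'\ra$ is open and $\la T'\ra/\la T\ra$ is free. So the torsion of $\Gamma/\la T\ra$ embeds into $\Gamma/\la T'\ra$.
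\end{proof}

\section{Linear forms in roots of unity}\label{sec:roots}
Tate and Voloch \cite{TV} proved that the non-zero values of a linear form at roots of unity have bounded valuation. For roots of $p$-power order we need the exact value.

Let $\xi=(\xi_1,\dots,\xi_N)\in\mu_{p^\infty}^N$ and $h_{ij}=h(\xi_i/\xi_j)$. Put $\kappa_0=1$ if the set $\{\xi_1,\dots,\xi_N\}$ contains a coset of $\mu_p$, and $\kappa_0=0$ otherwise. Let $\kappa_1<\dots<\kappa_r$ be the distinct values $h_{ij}>\kappa_0$. The \emph{pattern} of $\xi$ consists of the following data:
\begin{itemize}
\item the numbers $\kappa_0$ and $r$;
\item the set of pairs $(i,j)$ with $h_{ij}=0$ and, for each $0\le s\le r$, the set of pairs with $h_{ij}=\kappa_s$;
\item for each $s$ with $\kappa_s\ge1$, the vector $(d(\xi_i/\xi_j))_{h_{ij}=\kappa_s}$, up to a common factor in $\F_p^\times$.
\end{itemize}
The values $\kappa_1,\dots,\kappa_r$ are not recorded. For given $N$ there are thus only finitely many patterns.

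\begin{prop}\label{prop:roots}
Fix $a_1,\dots,a_N\in\Z_p$ and a pattern. Either $\sum a_i\xi_i=0$ for all $\xi$ with this pattern, or there are $j_0,\dots,j_r\in\N$ such that all these $\xi$ satisfy
\[ v_p\Big(\sum_ia_i\xi_i\Big)=\sum_{s=0}^r\frac{j_s}{\varphi(p^{\kappa_s})}. \]
\end{prop}
\begin{proof}
Fix representatives $d_{ij}\in\{1,\dots,p-1\}$ for the digit vectors of the pattern, and put $d_{ij}=0$ if $h_{ij}=0$. Given $\xi$, choose for each $s$ with $\kappa_s\ge1$ a root of unity $\eta_s$ of order $p^{\kappa_s}$ such that
\[ \xi_i/\xi_j\in\eta_s^{d_{ij}}\mu_{p^{\kappa_s-1}}\qquad\text{whenever }h_{ij}=\kappa_s. \]
Put $\pi_s=\eta_s-1$, and $\pi_0=p$ if $\kappa_0=0$. Then $v_p(\pi_s)=1/\varphi(p^{\kappa_s})$ for all $s$. For $s\ge1$ let $e_s=\varphi(p^{\kappa_s})/\varphi(p^{\kappa_s-1})$. This is $p-1$ if $\kappa_s=1$, and $p$ otherwise.

By a \emph{monomial} we mean a product $\prod_s\pi_s^{j_s}$ with $j_s\in\N$ and $j_s<e_s$ for $s\ge1$. For such exponents $j_sv_p(\pi_s)\le v_p(\pi_{s-1})-v_p(\pi_s)$. By telescoping, monomials are ordered by valuation exactly as their exponents $(j_0,j_1,\dots)$ are ordered lexicographically.

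An \emph{$s$-cluster} is a class $C$ of the equivalence relation $h_{ij}\le\kappa_s$ on $\{1,\dots,N\}$. Put $x_C=\sum_{i\in C}a_i\xi_i$. Write $x\sim y$ if $v_p(x-y)>v_p(y)$, so that $\zeta\sim1$ for all $\zeta\in\mu_{p^\infty}$. We prove the following by induction on $s$.

\smallskip
\emph{For every $s$-cluster $C$, either $x_C=0$, or $x_C\sim uM$ with $u\in\{1,\dots,p-1\}$ and a monomial $M$ in $\pi_0,\dots,\pi_s$. The alternative, the number $u$ and the exponents of $M$ are the same for all $\xi$ with the given pattern.}
\smallskip

The proposition is the case $s=r$. Let first $s=0$ and $i\in C$. If $\kappa_0=0$, then $x_C/\xi_i=\sum_{j\in C}a_j$. If $\kappa_0=1$, then $x_C/\xi_i=\sum_{j\in C}a_j\eta_0^{d_{ji}}$. Here $\pi_0$ is a uniformiser of $\Z_p[\mu_p]$, and all choices of $\eta_0$ are Galois conjugate. In both cases the claim follows.

Let $s\ge1$, and let $C_1,\dots,C_q$ be the $(s-1)$-clusters in $C$. Choose $i_t\in C_t$ and put $b_t=d_{i_ti_1}$. The $b_t$ are distinct elements of $\{0,\dots,p-1\}$. If $\kappa_s=1$, then $\kappa_0=0$, and so $q<p$. With $\mathcal O=\Z_p[\mu_{p^{\kappa_s-1}}]$ we have
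\[ x_C/\xi_{i_1}=\sum_{t=1}^q\eta_s^{b_t}y_t, \]
where $y_t\in\mathcal O$ is the product of $x_{C_t}$ and an element of $\mu_{p^\infty}$. If all $y_t$ vanish, then $x_C=0$. Otherwise write $y_t\sim u_tM_t$ for the non-zero $y_t$. Let $M$ be the monomial of least valuation among the $M_t$, and let $I=\{t:M_t=M\}$. Since the order is lexicographic, $I$ depends only on the pattern. As $M\in\mathcal O$,
\[ \frac{x_C}{\xi_{i_1}M}\equiv\sum_{t\in I}u_t(1+\pi_s)^{b_t} \]
modulo a uniformiser of $\mathcal O$, which has valuation $e_sv_p(\pi_s)$.

The polynomial $\sum_{t\in I}u_t(1+x)^{b_t}\in\F_p[x]$ is non-zero and has degree less than $p$. Let $ux^j$ be its lowest term. If $j=p-1$, then the polynomial is a multiple of $x^{p-1}=\sum_{b=0}^{p-1}(1+x)^b$, which forces $q=p$. Therefore $j<e_s$ in all cases, and $x_C\sim uM\pi_s^j$.
\end{proof}

We apply this with $\xi_i=\chi(g_i)$ for elements $g_i\in A$. The pattern can then be read off as follows.

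\begin{lemma}\label{lem:pattern}
\textup{(a)} The number $\kappa_0$ is determined by the set of quadruples $(i,j,i',j')$ with $\chi(g_i-g_j-g_{i'}+g_{j'})=1$.

\textup{(b)} Let $k_\sigma(\chi)=k_{\sigma'}(\chi)\ge1$ and $1\le a<p$. Then $d_\sigma(\chi)=a\,d_{\sigma'}(\chi)$ if and only if $k_{\sigma-a\sigma'}(\chi)<k_\sigma(\chi)$.
\end{lemma}
\begin{proof}
We have $\kappa_0=1$ if and only if there are indices $i(t)$, $t\in\Z/p\Z$, such that the $p$ quotients $\xi_{i(t+1)}/\xi_{i(t)}$ are equal and different from $1$. Indeed, their product is $1$, so their common value then has order $p$. This proves (a). Part (b) follows from the definition of the digit.
\end{proof}

\section{A formula for all abelian $p$-covers}\label{sec:uniform}
Fix $X$ and $r\in\N$, and let $\Sigma=Z_{2p}\sqcup(V\times\{1,\dots,r\})$. Consider a cover with finite abelian $p$-group $A$, together with $r$ generators of each inertia group. Unramified covers are the case $r=0$. Each index in $\Sigma$ then gives an element of $A$, namely the voltage of the cycle or the chosen generator. We use the same letter for the index and the element. For $T\subseteq\Sigma$ put
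\[ n_T=v_p([A:\la T\ra]),\qquad n=(n_T)_{T\subseteq\Sigma}. \]

\begin{thm}\label{thm:uniform}
There is a function $\Phi$ of Greenberg type, depending only on $X$, $p$ and $r$, such that $v_p(|J(Y)|)=\Phi(n)$ for all these covers $Y/X$.
\end{thm}

Until the proof of the theorem, $\Sigma$ may be any finite set indexing a family of elements of $A$. For $k\in\N^\Sigma$ and $T\subseteq\Sigma$ put
\[ A_k=A/\la p^{k_\sigma}\sigma:\sigma\in\Sigma\ra,\qquad w_k(T)=n_T+k(T). \]
Call $T'$ a \emph{neighbour} of $T$ if $|T\setminus T'|\le1$ and $|T'\setminus T|\le1$. The next lemma is a form of the exchange property of valuated matroids; compare \cite{DW,FM}.

\begin{lemma}\label{lem:exchange}
We have $v_p(|A_k|)=\min_Tw_k(T)$. A set $T$ attains the minimum if and only if $w_k(T)\le w_k(T')$ for all its neighbours $T'$.
\end{lemma}
\begin{proof}
The group $\la p^{k_\sigma}\sigma:\sigma\in T\ra$ has index at most $p^{k(T)}$ in $\la T\ra$. So $v_p(|A_k|)\le w_k(T)$ for all $T$. It suffices to prove equality when no neighbour of $T$ has a smaller value.

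Write $A=\Gamma/U$ with $\Gamma$ free of finite rank over $\Z_p$, and lift the family to $\Gamma$. Let $\Sigma'$ be a basis of $U$, and extend $k$ by zero to $\Sigma\sqcup\Sigma'$. By Nakayama's lemma some $B\subseteq T\sqcup\Sigma'$ is a basis of $\la T\ra+U$. If $\sigma\in T\setminus B$, then $n_{T\setminus\{\sigma\}}=n_T$, and the assumption on $T$ gives $k_\sigma=0$. Hence $L=\la p^{k_b}b:b\in B\ra$ has index $p^{w_k(T)}$ in $\Gamma$. If $L$ contains $p^{k_\rho}\rho$ for all $\rho\in\Sigma\sqcup\Sigma'$, then $A_k=\Gamma/L$ and we are done.

Otherwise some $p^{k_\rho}\rho$ has a non-integral coordinate at some basis vector $p^{k_b}b$. Then $B'=(B\setminus\{b\})\cup\{\rho\}$ satisfies $v_p([\Gamma:\la B'\ra])+k(B')<w_k(T)$. The neighbour $T'=((T\setminus\{b\})\cup\{\rho\})\cap\Sigma$ has $\la T'\ra+U\supseteq\la B'\ra$ and $k(T')=k(B')$. So $w_k(T')<w_k(T)$, a contradiction.
\end{proof}

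By a \emph{difference condition} on integer variables $k_i$ we mean a Boolean combination of inequalities
\[ k_i-k_j\le\ell(n),\qquad \pm k_i\le\ell(n),\qquad 0\le\ell(n). \]
Here and below, $\ell$ stands for affine functions with integer coefficients. Summing over such sets one variable at a time is a standard method in $p$-adic integration \cite{De}.

\begin{lemma}\label{lem:sum}
Let $\Omega(n)$ be the set of integer vectors $(k_i)$ that satisfy a given difference condition together with $0\le k_i\le n_\emptyset$ for all $i$. Let $a_i\in\N$, with at most one $a_i$ equal to zero. Then $\sum_{k\in\Omega(n)}p^{\sum a_ik_i}$ is a function of Greenberg type in $n$.
\end{lemma}
\begin{proof}
We use induction on the number of variables; without variables the claim is clear. Over the integers the negation of an allowed inequality is allowed, so we may assume that the condition is a conjunction. Choose $i$, with $a_i\ge1$ if possible. Each bound for $k_i$ has the form $\ell(n)$ or $k_j+\ell(n)$. Distinguish cases according to which lower bound $\beta$ is largest and which upper bound $\beta'$ is smallest, breaking ties by a fixed order, and require $\beta\le\beta'$. These are difference conditions on the other variables.

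If $a_i\ge1$, then the sum over $k_i$ is $(p^{a_i(\beta'+1)}-p^{a_i\beta})/(p^{a_i}-1)$. Each of the two terms gives a factor $p^{\ell(n)}$ and possibly increases one $a_j$, so the induction hypothesis applies. If $a_i=0$, then $k_i$ is the only variable, and the sum is the affine function $\beta'-\beta+1$.
\end{proof}

A \emph{chamber} is a subset of $\N^\Sigma$ obtained by prescribing which of the relations $k_\sigma\le k_{\sigma'}$ and $k_\sigma=0$ hold. Call a function $\tilde F\colon\N^\Sigma\to\Q$ \emph{tame} if on each chamber it has the form $c+\sum_\sigma c_\sigma p^{-k_\sigma}$, with rational constants $c$ and $c_\sigma$.

\begin{prop}\label{prop:uniform}
For every tame $\tilde F$ there is a function $\Psi$ of Greenberg type such that $\sum_{\chi\in\widehat A}\tilde F(k(\chi))=\Psi(n)$ for every finite abelian $p$-group $A$ and every family in $A$ indexed by $\Sigma$.
\end{prop}
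\begin{proof}
Let $N(k)$ be the number of $\chi$ with $k(\chi)=k$. It vanishes unless $k_\sigma\le n_\emptyset$ for all $\sigma$. The characters with $k(\chi)\le k$ are those of $A_k$, so
\[ N(k)=\sum_{E\subseteq\supp k}(-1)^{|E|}|A_{k-\mathbf 1_E}|=|A_k|\sum_{E\subseteq\supp k}(-1)^{|E|}p^{-\operatorname{rk}(E)}. \]
Here $\operatorname{rk}(E)$ is the dimension of the $\F_p$-span of the $p^{k_\sigma-1}\sigma$, $\sigma\in E$, in $A_k[p]$. Let $\mathcal M(k)$ be the set of minimisers of $w_k$. We have $w_{k-\mathbf 1_E}(T)=w_k(T)-|T\cap E|$. So by Lemma~\ref{lem:exchange}, $\operatorname{rk}(E)=|E|$ if and only if $E$ is contained in a member of $\mathcal M(k)$. This determines $\operatorname{rk}(E)$ for all $E$. Hence
\[ N(k)=\gamma\,p^{n_T+k(T)}\qquad\text{for }T\in\mathcal M(k), \]
where $\gamma$ depends only on $\supp k$ and $\mathcal M(k)$.

Suppose that $N(k)\ne0$, $T\in\mathcal M(k)$ and $\sigma\in\supp k\setminus T$. Then $|A_{k-\mathbf 1_\sigma}|<|A_k|$, so $T$ does not minimise $w_{k-\mathbf 1_\sigma}$. By Lemma~\ref{lem:exchange} it has a neighbour $T'$ with
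\[ w_{k-\mathbf 1_\sigma}(T')<w_{k-\mathbf 1_\sigma}(T)=w_k(T)\le w_k(T'). \]
It follows that $\sigma\in T'$ and $T'\in\mathcal M(k)$.

Now group the vectors $k$ according to their chamber and the set $\mathcal M=\mathcal M(k)$. By Lemma~\ref{lem:exchange}, each of the finitely many groups is defined by a difference condition. Fix one group and one $T\in\mathcal M$. We may assume that each $\sigma\in\supp k\setminus T$ lies in a neighbour $T'\in\mathcal M$ of $T$, since otherwise the group contributes nothing, for any $A$. The equation $w_k(T')=w_k(T)$ then reads $k_\sigma=\ell(n)$ or $k_\sigma=k_b+\ell(n)$ with $b\in T$. Thus we can eliminate all variables outside $T$. What remains is a sum over a set as in Lemma~\ref{lem:sum}. The summand $N(k)\tilde F(k)$ is a fixed linear combination of terms $p^{\ell(n)+k(T)}$ and $p^{\ell(n)+k(T)-k_b}$ with $b\in T$, so that lemma applies.
\end{proof}

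\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The chamber of $k(\chi)$ determines $V_\chi$. If $\sigma,\sigma'\in Z_1-Z_1$ and $0\le a<p$, then $\sigma-a\sigma'\in Z_{2p}$. By Lemma~\ref{lem:pattern}, the chamber therefore also determines the pattern of $(\chi(\alpha(z)))_{z\in Z_1}$. We have $1/\varphi(p^\kappa)=\frac p{p-1}p^{-\kappa}$ for $\kappa\ge1$. So Lemma~\ref{lem:cycles} and Proposition~\ref{prop:roots} give $F(\chi)=\tilde F(k(\chi))$, with a tame $\tilde F$ that does not depend on the cover. Take $\Psi$ from Proposition~\ref{prop:uniform} and put $T_v=\{v\}\times\{1,\dots,r\}$. By Lemma~\ref{lem:product} we may take
\[ \Phi(n)=v_p(|J(X)|)-n_\emptyset+\sum_v(n_\emptyset-n_{T_v})p^{n_{T_v}}+\Psi(n).\qedhere \]
\end{proof}

\begin{cor}\label{cor:boxes}
In a $\Z_p^l$-cover, let $X_{m_1,\dots,m_l}$ be the layer with group $\bigoplus_i\Z/p^{m_i}\Z$. Then $v_p(|J(X_{m_1,\dots,m_l})|)$ is given on all of $\N^l$ by a function of Greenberg type in $(m_1,\dots,m_l)$.
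\end{cor}
\begin{proof}
Take $r=l$, and let $e_1,\dots,e_l$ be the standard basis of $\Gamma$. Then $n_T$ is the least valuation of an $l\times l$ minor of the matrix whose columns are the elements of $T$ and the $p^{m_i}e_i$. So it is the minimum of finitely many affine functions of the $m_i$ with integer coefficients. Substitute these into $\Phi$.
\end{proof}

\section{The range of validity of the polynomial formula}\label{sec:effective}
Fix a $\Z_p^l$-cover, possibly ramified, and a support set $S$. Put
\[ D=S-S,\qquad R=D-D,\qquad\delta=\delta(R). \]
We have $S\subseteq D\subseteq R$, and all three sets generate $\Gamma$.

\begin{thm}\label{thm:effective}
There is a polynomial $Q\in\Q[x,y]$, of total degree at most $l$ and of degree at most one in $y$, such that
\[ v_p(|J(X_m)|)=Q(p^m,m)\qquad\text{for all }m\ge\delta. \]
In particular, $Q$ is determined by the layers $X_\delta,\dots,X_{\delta+2l}$.
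\end{thm}

In this section $k(\chi)$ and $d(\chi)$ are indexed by $R$. The \emph{type} of $\chi$ consists of $d(\chi)$ and the set of pairs $(\sigma,\sigma')\in D^2$ with $k_\sigma(\chi)\le k_{\sigma'}(\chi)$. Note that $d(\chi)$ records which $\rho\in R$ satisfy $\chi(\rho)=1$. So the type determines $V_\chi$ and, by Lemma~\ref{lem:pattern}(a), the pattern of $(\chi(g))_{g\in S}$. Proposition~\ref{prop:roots} gives
\begin{equation}\label{eq:type}
F(\chi)=c+\sum_{\sigma\in D}c_\sigma p^{-k_\sigma(\chi)},
\end{equation}
with constants depending only on the type. In particular, $F$ is bounded.

We count characters by means of polyhedra, which are close relatives of the cells of a tropical linear space \cite{Sp}. By a \emph{basis} we mean a subset $B\subseteq R$ which is a $\Q_p$-basis of $\Gamma\otimes\Q_p$. Write $\rho=\sum_{b\in B}c_{\rho b}b$ for $\rho\in R$, and put
\[ P_B=\{k\in\R^R:\ k_\rho\ge0\text{ and }k_\rho+v_p(c_{\rho b})\ge k_b\text{ for all }\rho\in R,\ b\in B\}. \]
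For $k\in\N^R$ let $L_k=\la p^{k_\rho}\rho:\rho\in R\ra$. Then $k\in P_B$ if and only if the $p^{k_b}b$, $b\in B$, form a $\Z_p$-basis of $L_k$. By Nakayama's lemma, the number $\nu(k)$ of bases $B$ with $k\in P_B$ is positive. For $k\in P_B$ put
\[ M_\rho=\{b\in B:k_\rho+v_p(c_{\rho b})=k_b\}. \]
If $k$ is integral, let $\bar c_{\rho b}\in\F_p$ be the residue of $p^{k_\rho-k_b}c_{\rho b}$. These are the coordinates of $p^{k_\rho}\rho$ in $L_k/pL_k$, and $\bar c_{\rho b}\ne0$ exactly for $b\in M_\rho$.

\begin{lemma}\label{lem:vertex}
Every vertex $k$ of $P_B$ is integral and satisfies $k_\rho\le\delta$ for all $\rho\in R$.
\end{lemma}
\begin{proof}
Consider the bipartite graph with a \emph{row} for each $\rho\in R$ and a \emph{column} for each $b\in B$, in which $\rho$ is joined to the columns in $M_\rho$. Row $b$ is joined to column $b$. Every connected component contains a row with $k_\rho=0$. Otherwise we could shift the coordinates of this component by a small amount in either direction without leaving $P_B$. It follows that $k$ is integral.

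Let $k_{\rho_0}>0$, and take a shortest path $\rho_0,b_1,\rho_1,\dots,b_s,\rho_s$ to a row with $k_{\rho_s}=0$. Among $b_1,\dots,b_s$, the row $\rho_i$ is joined only to its neighbours on the path. So the matrix $(\bar c_{\rho_ib_j})_{1\le i,j\le s}$ is triangular with non-zero diagonal, and
\[ B'=\{\rho_1,\dots,\rho_s\}\cup(B\setminus\{b_1,\dots,b_s\}) \]
is a basis. Choose a linear form $x\colon\Gamma\to\Q_p$ which vanishes on $B'\setminus\{\rho_s\}$ and has $x(L_k)=\Z_p$. The residues $y_i\in\F_p$ of $x(p^{k_{b_i}}b_i)$ are not all zero, and they satisfy
\[ \bar c_{\rho_ib_i}y_i+\bar c_{\rho_ib_{i+1}}y_{i+1}=0\qquad(1\le i<s). \]
Hence all $y_i$ are non-zero. Thus $x(p^{k_{\rho_0}}\rho_0)\equiv\bar c_{\rho_0b_1}y_1$ is a unit.

On the other hand $\rho_s\in L_k$, so $x(\la B'\ra)\subseteq\Z_p$. Since $\la B'\ra$ contains $p^\delta\Gamma$, we get $x(p^\delta\rho_0)\in\Z_p$. Therefore $k_{\rho_0}\le\delta$.
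\end{proof}

A \emph{cell} of $P_B$ is the relative interior of a face. On a cell, the sets $M_\rho$ and $\supp k$ are constant. So the matrix $(\bar c_{\rho b})$ is the same at all its integral points. The same is true of $\nu(k)$, which is the number of linearly independent sets of $l$ rows of this matrix. Call a cell \emph{good} if $M_\rho\ne\emptyset$ whenever $k_\rho>0$.

\begin{lemma}\label{lem:cell}
Let $C$ be a cell of $P_B$. If $C$ is not good, then it contains no vector $k(\chi)$. If $C$ is good, then there are $\tau\in D$ and constants $c,c_\sigma\in\Q$ such that all $k\in C\cap\Z^R$ satisfy $k_\tau=\max_{\rho\in R}k_\rho$ and
\[ \sum_{k(\chi)=k}F(\chi)=p^{k(B)}\Big(c+\sum_{\sigma\in D}c_\sigma p^{-k_\sigma}\Big). \]
\end{lemma}
\begin{proof}
Let $k\in C\cap\Z^R$. A character with $k(\chi)=k$ is trivial on $L_k$. The characters of $\Gamma/L_k$ are the $\varepsilon\circ x$, where $x\colon\Gamma\to\Q_p$ is linear and $x(L_k)\subseteq\Z_p$. If $x$ is distributed according to Haar measure, then both this character and the vector $y=(x(p^{k_b}b)\bmod p)_b\in\F_p^B$ are uniformly distributed. Let $k_\rho>0$. Then $\varepsilon(x(\rho))$ has height $k_\rho$ if and only if $\sum_b\bar c_{\rho b}y_b\ne0$, and in that case this sum is its digit. For $d\in\F_p^R$ with the same support as $k$, the number of $\chi$ with $k(\chi)=k$ and $d(\chi)=d$ is therefore
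\begin{equation}\label{eq:count}
[\Gamma:\la B\ra]\,p^{k(B)-l}\cdot\#\Big\{y\in\F_p^B:\sum_b\bar c_{\rho b}y_b=d_\rho\text{ for all }\rho\in\supp k\Big\}.
\end{equation}
This is zero if $C$ is not good. In any case it equals $p^{k(B)}$ times a number depending only on $B$, $C$ and $d$.

Let $C$ be good, so that $p^{k_\rho}\rho\notin pL_k$ whenever $k_\rho>0$. We claim that for $\sigma,\sigma'\in D$ the sign of $k_\sigma-k_{\sigma'}$ is constant on $C\cap\Z^R$. This is clear if one of the two coordinates vanishes on $C$. If $M_\sigma$ meets $M_{\sigma'}$, then the difference itself is constant. In the remaining case $M_\sigma$ and $M_{\sigma'}$ are disjoint and non-empty. Put $\rho=\sigma-\sigma'\in R$ and $K=\max(k_\sigma,k_{\sigma'})>0$. The coordinate vector of $p^K\rho$ in $L_k/pL_k$ has support
\[ M_\sigma\ \text{ if }k_\sigma>k_{\sigma'},\qquad M_\sigma\cup M_{\sigma'}\ \text{ if }k_\sigma=k_{\sigma'},\qquad M_{\sigma'}\ \text{ if }k_\sigma<k_{\sigma'}. \]
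In particular $p^K\rho\notin pL_k$. Hence $k_\rho\ge K$, and $k_\rho=K$ because $C$ is good. So this support is $M_\rho$, which is constant on $C$. The claim follows.

Thus the type of a character with $k(\chi)\in C$ is determined by $d(\chi)$, and the formula follows from \eqref{eq:type} and \eqref{eq:count}. By the claim there is also one $\tau\in D$ with $k_\tau=\max_{\sigma\in D}k_\sigma$ on $C\cap\Z^R$. Since $D$ generates $\Gamma$, we have $p^{k_\tau}\Gamma\subseteq L_k$. As $C$ is good, this gives $k_\rho\le k_\tau$ for all $\rho\in R$.
\end{proof}

The degree of a rational function is the degree of its numerator minus that of its denominator. The next proof uses the standard decomposition from the theory of lattice points in cones \cite[Chapter~4]{St}.

\begin{prop}\label{prop:degree}
The series $G(t)=\sum_{\chi\in\widehat\Gamma}F(\chi)t^{h(\chi)}$ is a rational function of degree at most $\delta$.
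\end{prop}
\begin{proof}
Since $R$ generates $\Gamma$, we have $h(\chi)=\max_\rho k_\rho(\chi)$. Hence
\[ G(t)=\sum_B\ \sum_{k\in P_B\cap\Z^R}\frac{t^{\max_\rho k_\rho}}{\nu(k)}\sum_{k(\chi)=k}F(\chi). \]
By Lemma~\ref{lem:cell} this is a finite linear combination of series $\sum_{k\in C\cap\Z^R}p^{\ell(k)}t^{k_\tau}$, where $C$ is a good cell, $\tau$ is as in that lemma and $\ell$ is an integral linear form.

The closure of $C$ contains no line. Consider the cone spanned by the $(u,1)$, where $u$ is one of its vertices, and the $(z,0)$, where $z\in\N^R$ generates one of its extreme rays. Triangulate this cone without adding rays. This writes $C$ as a finite disjoint union of sets
\[ \Big\{\sum_ia_iu_i+\sum_j\theta_jz_j:\ a_i>0,\ \sum_ia_i=1,\ \theta_j>0\Big\}, \]
where the $u_i$ are vertices of $P_B$, and the $(u_i,1)$ and $(z_j,0)$ are linearly independent. Each integral point of such a set is uniquely of the form $q+\sum n_jz_j$ with $n_j\in\N$, where $q$ is one of the finitely many integral points with all $\theta_j\in(0,1]$.

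Suppose that such a point $q$ exists. The $\tau$-coordinate of $q+nz_j$ is maximal for all $n\in\N$, so $z_{j,\tau}>0$. The set contributes
\[ \frac{\sum_qp^{\ell(q)}t^{q_\tau}}{\prod_j\big(1-p^{\ell(z_j)}t^{z_{j,\tau}}\big)}, \]
and $q_\tau\le\delta+\sum_jz_{j,\tau}$ by Lemma~\ref{lem:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Put $E_m=v_p(|J(X_m)|)$. By Corollary~\ref{cor:boxes}, $E_m$ equals a finite sum $\sum_{j\in\Z}(a_j+b_jm)p^{jm}$ with $a_j,b_j\in\Q$ for large $m$. The part with $j<0$ tends to zero, and it has bounded denominators because $E_m\in\Z$. So it vanishes for large $m$. Since $F$ is bounded, Lemma~\ref{lem:product} gives $E_m=O(p^{lm})$. Thus only $j\le l$ occurs, and $b_l=0$. This gives a polynomial $Q$ of the required shape with $E_m=Q(p^m,m)$ for large $m$. In other words,
\[ H(t)=\sum_{m\ge0}\big(E_m-Q(p^m,m)\big)t^m \]
is a polynomial. We must show that its degree is less than $\delta$.

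If a sequence is a polynomial in $p^m$ and $m$ for all $m\ge\delta$, then its generating series is a rational function of degree less than $\delta$. This applies to $Q(p^m,m)$ and to the first two terms in Lemma~\ref{lem:product}. It also applies to the inertia terms. Indeed, suppose that $\Gamma/I_v$ has rank $a$ and torsion of order $p^b$. By Lemma~\ref{lem:delta}(b), the term belonging to $v$ is $p^{am+b}((l-a)m-b)$ for $m\ge\delta$. The last term in Lemma~\ref{lem:product} has generating series $G(t)/(1-t)$, whose degree is less than $\delta$ by Proposition~\ref{prop:degree}. Hence $\deg H<\delta$.

Finally, the sequences $Q(p^m,m)$ are the solutions of the linear recurrence with characteristic polynomial $(x-p^l)\prod_{j=0}^{l-1}(x-p^j)^2$. So $2l+1$ consecutive values determine $Q$.
\end{proof}

\begin{cor}\label{cor:volume}
Suppose that $S\subseteq\Z^l$, and let $P\subseteq\R^l$ be its convex hull. Then \eqref{eq:greenberg} holds whenever $p^{m+1}>2^l\,l!\vol(P)$. If $p>2^l\,l!\vol(P)$, then it holds for all $m\ge0$.
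\end{cor}
\begin{proof}
Let $\sigma_1,\dots,\sigma_l\in D$. Each segment $[0,\sigma_i]$ has a translate inside $P$, and the mixed volume of these segments is $|\det(\sigma_1,\dots,\sigma_l)|/l!$. Mixed volumes are monotone under inclusion \cite[\S5.1]{Sch}, so $|\det(\sigma_1,\dots,\sigma_l)|\le l!\vol(P)$. By multilinearity, $|\det B|\le2^l\,l!\vol(P)$ for every basis $B\subseteq R$. Since $\det B$ kills $\Gamma/\la B\ra$, we get $p^\delta\le2^l\,l!\vol(P)$.
\end{proof}

For example, take the bouquet with two loops of voltages $(1,0)$ and $(0,1)$, whose layers are the square tori. Here $\vol(P)=2$. So a polynomial of the prescribed shape that fits five consecutive layers with $p^{m+1}>16$ is correct for all higher layers.

\section{Variation of the cover}\label{sec:variation}
As in \cite[\S6]{KM}, let $\mathcal E^l(X)$ be the set of voltage assignments in $\Z_p^l$ which define a connected unramified cover, with the $p$-adic topology. Connectedness means that the voltages of the cycles generate $\Z_p^l$, which is an open condition. We put $\alpha$ and $\tilde\alpha$ in the same \emph{stratum} if $\la\alpha(T)\ra$ and $\la\tilde\alpha(T)\ra$ have the same rank for every $T\subseteq Z_{2p}$.

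There are finitely many strata. The minors of the matrix $(\alpha(z))_{z\in Z_{2p}}$ are polynomials in $\alpha$. One stratum consists of the points at which only the identically zero minors vanish. It is open and dense, and it has full measure.

\begin{thm}\label{thm:variation}
Let $\alpha\in\mathcal E^l(X)$.

\textup{(a)} Put $\delta'=\delta(\alpha(Z_{2p}))$. If $\tilde\alpha$ lies in the stratum of $\alpha$ and $\tilde\alpha\equiv\alpha\pmod{p^{\delta'+1}}$, then its layers $\tilde X_m$ satisfy
\[ v_p(|J(\tilde X_m)|)=v_p(|J(X_m)|)\qquad\text{for all }m\ge0. \]

\textup{(b)} Every $\tilde\alpha$ close enough to $\alpha$ satisfies $m_0(\tilde\alpha)\le m_0(\alpha)$, and $l_0(\tilde\alpha)\le l_0(\alpha)$ in case of equality.
\end{thm}
\begin{proof}
(a) Let $T\subseteq Z_{2p}$, $M=\Gamma/\la\alpha(T)\ra$ and $\tilde M=\Gamma/\la\tilde\alpha(T)\ra$. These modules have the same rank and the same quotient modulo $p^{\delta'+1}$. By Lemma~\ref{lem:delta}(b), the number of cyclic factors of order $p^{\delta'+1}$ in this quotient equals the rank. So the torsion of $\tilde M$ is also killed by $p^{\delta'}$, and $\tilde M\cong M$. The numbers $n_T$ of $X_m$ and $\tilde X_m$ are the lengths of $M/p^mM$ and $\tilde M/p^m\tilde M$, so they agree. Now apply Theorem~\ref{thm:uniform}.

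(b) Let $\Lambda=\Z_p[[\Gamma]]$. For $0\ne f\in\Lambda$, the number $m_0(f)$ is the exponent of $p$ in $f$. The number $l_0(f)$ counts, with multiplicity, the prime factors $[\sigma]-1$ with $\sigma\in\Gamma\setminus p\Gamma$ of the reduction of $p^{-m_0(f)}f$ modulo $p$. By \cite[Theorem~5.2 and Remark~5.3]{KM}, the invariants of the cover are those of $\det\Delta$, except that $l_0$ is smaller by one if $l=1$. Put $\mu=m_0(\det\Delta)$ and $\lambda=l_0(\det\Delta)$. The set
\[ \Big\{p^\mu\Big(g\prod_{i=0}^\lambda([\sigma_i]-1)+pg'\Big):\ g,g'\in\Lambda,\ \sigma_i\in\Gamma\setminus p\Gamma\Big\} \]
is compact in the profinite topology of $\Lambda$. It consists of $0$ and those $f$ for which $(m_0(f),l_0(f))$ is lexicographically larger than $(\mu,\lambda)$. So its complement is a neighbourhood of $\det\Delta$, and $\det\Delta$ depends continuously on $\alpha$.
\end{proof}

\section{Arbitrary power series}\label{sec:series}
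So far we have used that $\det\Delta$ has finite support. The uniform formula remains true without this property, although our proof no longer produces the set $\Sigma$ explicitly. Like the work of Monsky \cite{Mo}, it uses the compactness of the space of $\Z_p$-quotients of $\Gamma$.

\begin{thm}\label{thm:series}
Let $f\in\Z_p[[\Gamma]]$. There are a finite set $\Sigma\subseteq\Gamma$ and a function $\Psi$ of Greenberg type such that, for every open subgroup $U\subseteq\Gamma$,
\[ \sum_{\chi\in\widehat{\Gamma/U},\ \chi(f)\ne0}v_p(\chi(f))=\Psi\Big(\big(v_p([\Gamma:U+\la T\ra])\big)_{T\subseteq\Sigma}\Big). \]
\end{thm}
\begin{proof}
Put $F_f(\chi)=v_p(\chi(f))$ if $\chi(f)\ne0$, and $F_f(\chi)=0$ otherwise. Call $W\subseteq\widehat\Gamma$ \emph{admissible} if it is a Boolean combination of finitely many sets $\{k_\sigma(\chi)\le k_{\sigma'}(\chi)\}$, and if $F_f$ is given on $W$ by a finite sum $c+\sum c_\sigma p^{-k_\sigma(\chi)}$ with rational coefficients. It suffices to cover $\widehat\Gamma$ by finitely many admissible sets. Indeed, $F_f$ then comes from a tame function for the set $\Sigma$ of all elements involved, and Proposition~\ref{prop:uniform} applies. If there were no such cover, then some ultrafilter on $\widehat\Gamma$ would contain no admissible set. We show that every ultrafilter $\mathcal U$ contains one.

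Start with $K=\Gamma$. If $h(\chi|_K)$ is bounded on a member of $\mathcal U$, then $\chi|_K$ equals a fixed character $\psi$ on a member of $\mathcal U$, and we stop. Otherwise write $\chi|_K=\varepsilon(p^{-h(\chi|_K)}\lambda_\chi)$ with a surjection $\lambda_\chi\colon K\to\Z_p$. The space of these surjections is compact, so $\lambda_\chi$ has a limit $\lambda$ along $\mathcal U$. Choose $\gamma\in K$ with $\lambda(\gamma)=1$. For each $N\ge1$ we have
\[ k_\gamma(\chi)=h(\chi|_K)\ge N+h(\chi|_{\ker\lambda}) \]
on a member of $\mathcal U$, namely where $\lambda_\chi\equiv\lambda\pmod{p^N}$ and $h(\chi|_K)\ge N$. Now repeat the step with $\ker\lambda$ in place of $K$.

This ends with a decomposition $\Gamma=K_0\oplus\Z_p\gamma_1\oplus\dots\oplus\Z_p\gamma_r$, where $\gamma_r$ was chosen first, and with a character $\psi$ of $K_0$. For every $N\ge1$ the ultrafilter contains
\[ W_N=\{\chi:\ \ker(\chi|_{K_0})=\ker\psi,\ k_{\gamma_1}\ge N,\ k_{\gamma_{i+1}}\ge k_{\gamma_i}+N\text{ for }1\le i<r\}. \]
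This is a Boolean combination of the required kind. The first condition prescribes for finitely many $\sigma$ whether $k_\sigma=0$. The others say that $k_{p^{N-1}\gamma_1}>0$ and $k_{p^N\gamma_{i+1}}\ge k_{\gamma_i}$.

Let $\chi\in W_N$. Galois conjugation changes neither heights nor valuations, so we may assume that $\chi|_{K_0}=\psi$. Then $\chi(f)$ is the value at $x_i=\chi(\gamma_i)-1$ of a fixed series in $\Z_p[\psi][[x_1,\dots,x_r]]$. If this series is zero, then $F_f=0$ on $W_N$. Otherwise let $ax_1^{j_1}\cdots x_r^{j_r}$ be the term for which $(v_p(a),j_1,\dots,j_r)$ is lexicographically least. Put $t_i=1/\varphi(p^{k_{\gamma_i}})$, and let $t_0$ be the valuation of a uniformiser of $\Z_p[\psi]$. For large $N$ we have $\sum_{i'>i}j_{i'}t_{i'}<t_i$ on $W_N$ for all $i\ge0$. Then all other terms have larger valuation, and $F_f(\chi)=v_p(a)+\sum_{i\ge1} j_it_i$. So $W_N$ is admissible.
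\end{proof}

\section{Examples}\label{sec:examples}
Both examples are unramified covers of a graph with one vertex. Put $\omega(g)=2-[g]-[-g]$. Then $\det\Delta$ is the sum of the $\omega(g)$, where $g$ runs over the voltages of the loops. Let $\theta(\xi)=v_p(\xi-1)$ for $\xi\ne1$, and $\theta(1)=0$. If $\chi(g)\ne1$, then $v_p(\chi(\omega(g)))=2\theta(\chi(g))$. Moreover,
\[ \sum_{\xi\in\mu_{p^m}}\theta(\xi^{p^k})=p^k\max(m-k,0). \]

\begin{example}\label{ex:sharp}
We show that the bound in Theorem~\ref{thm:effective} is sharp. Let $p$, $l$ and $k\ge1$ be arbitrary, let $e_1,\dots,e_l$ be the standard basis, and put $e_0=p^ke_1$. Take $p^{4i}$ loops of voltage $e_i$ for each $0\le i\le l$. Let $\chi\ne1$, and let $i$ be the least index with $\chi(e_i)\ne1$. Since $\theta\le1$, we have $F(\chi)=4i+2\theta(\chi(e_i))$. With $m'=\min(m,k)$, Lemma~\ref{lem:product} gives
\begin{align*}
v_p(|J(X_m)|)={}&p^{m(l-1)}\big(2p^k(m-m')+4(p^{m'}-1)+2m'\big)\\
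&+\sum_{i=2}^lp^{m(l-i)}\big(4i(p^m-1)+2m\big)-lm.
\end{align*}
The polynomial $Q$ is obtained by setting $m'=k$. At $m=k-1$ it exceeds the true value by
\[ p^{(k-1)(l-1)}(2p^k-4p^{k-1}+2)>0. \]
So \eqref{eq:greenberg} fails at $m=k-1$, and hence $\delta\ge k$.

Here $S=\{0,\pm e_0,\dots,\pm e_l\}$. A determinant formed from $S$ has absolute value at most $p^k$, so one formed from $R$ has absolute value at most $4^lp^k$. Thus $k\le\delta\le k+l\log_p4$. If $p>4^l$, then $\delta=k$, and the formula fails at $m=\delta-1$.
\end{example}

\begin{example}\label{ex:strata}
Let $l=2$, $p\ge7$ and $a\in\Z_p$. Put $\sigma=(1,0)$, $\sigma'=(1,a)$ and $\tau=(0,1)$. Take two loops of voltage $\sigma$, two of voltage $\sigma'$, $p$ of voltage $\tau$, and $p^2-1$ of each of the voltages $\sigma\pm\sigma'$. Since
\[ \omega(\sigma)\omega(\sigma')=2\omega(\sigma)+2\omega(\sigma')-\omega(\sigma+\sigma')-\omega(\sigma-\sigma'), \]
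we have $\det\Delta\equiv\omega(\sigma)\omega(\sigma')+p\,\omega(\tau)\pmod{p^2}$. As $\theta\le1/6$, every $\chi\ne1$ satisfies
\[ F(\chi)=\begin{cases}2\theta(\chi(\sigma))+2\theta(\chi(\sigma'))&\text{if }\chi(\sigma)\ne1\text{ and }\chi(\sigma')\ne1,\\1+2\theta(\chi(\tau))&\text{otherwise.}\end{cases} \]
For $a=0$ this gives
\[ v_p(|J(X_m)|)=4mp^m+p^m-1\qquad(m\ge0). \]
Now let $a=p^k$ with $k\ge1$, and let $m\ge k$. The first case contributes $4(mp^m-p^k(m-k))$, and the second contributes $2p^m-p^k-1+2(2m-k)$. Hence
\[ v_p(|J(X_m)|)=4mp^m+2p^m-(4p^k-2)m+(4k-1)p^k-2k-1\qquad(m\ge k). \]
The layer $X_{k-1}$ is the same as for $a=0$, and there this polynomial is too large by $p^{k-1}+3p^k-2$.

As $k\to\infty$, these covers converge to the cover with $a=0$. They all have $m_0=0$ and $l_0=4$, but their polynomials are pairwise different. So the strata in Theorem~\ref{thm:variation}(a) are necessary. The coefficient of $p^m$ is $2$ near the limit and $1$ at the limit, so Theorem~\ref{thm:variation}(b) does not extend to the third coefficient. Finally, the layer from which \eqref{eq:greenberg} holds cannot be bounded in terms of $X$, $p$, $l$, $m_0$ and $l_0$ alone.
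\end{example}

\end{document}
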